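\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Components versus spurious maxima in overcomplete tensor decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks whether a random overcomplete tensor has local maxima other than those near its components. For $n$ standard Gaussian vectors $g_i\in\R^N$ with $N^{1+\eps}<n<N^{2-\eps}$, Ge and Ma proved that $\sum_i\langle g_i,x\rangle^4$ has no other local maximum on the unit sphere above $1+\zeta$ times its mean, and they left open what happens below this level. We prove that there are exponentially many. The number of nondegenerate local maxima that are uncorrelated with every component is $\exp(N(\frac12\log\frac95-\frac27+o(1)))$, and a similar formula holds at every even order. We then find that sums of bounded ridge functions have exponentially many metastable states as soon as $n/N$ is a large constant. Both results come from a decomposition into wells, which expresses the complexity as a free energy and builds on the work of Ben Arous and Jagannath. We close with some questions on odd orders and on random initialization.
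\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the landscape of the function
\begin{equation}\label{eq:f}
f(x)=\sum_{i=1}^n\langle g_i,x\rangle^4,\qquad x\in\R^N,\quad |x|=1,
\end{equation}
where $g_1,\dots,g_n$ are independent standard Gaussian vectors. This function depends only on the tensor $\sum_ig_i^{\otimes4}$. Maximizing it, by gradient ascent or by the tensor power method, is a standard way to recover the components $g_i$ from that tensor \cite{AGHKT}. For orthogonal components the landscape is well understood: its only local maxima are the components, up to sign and scale \cite{AGHKT,GHJY}.

Much less is known in the \emph{overcomplete} regime $n\gg N$. Sum-of-squares algorithms recover the components of random overcomplete tensors \cite{MSS}, and the power method can do so from a good initialization \cite{AGJ}. From a random initialization it makes slow progress \cite{WZ}. The main result on the landscape is due to Ge and Ma \cite{GM}. They proved that for $N^{1+\eps}<n<N^{2-\eps}$ and any fixed small $\zeta>0$, the set $\{f\geq3(1+\zeta)n\}$ contains exactly $2n$ local maxima, one near each of the points $\pm g_i/|g_i|$. As $3n$ is the mean of $f$, this covers every point that is slightly better than a random guess. They ended by asking whether there is any spurious local maximum outside this set.

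We answer this question here, for the whole range of $n$ considered in \cite{GM}. There are exponentially many spurious local maxima. They lie within $O(\sqrt{nN})$ of the mean, and they are no more correlated with the components than a random point is, up to a constant factor. We also compute the exponential rate of such maxima.

This is a problem about topological complexity. For Gaussian spherical spin glasses the expected number of local maxima was computed in \cite{ABC,ABA}, and second moments were computed in \cite{Sub17,BSZ,BS}. For sums of ridge functions such as \eqref{eq:f}, and for empirical risks more generally, the Kac--Rice formula has also produced first moments \cite{GM,MBB,AMS,MBoB}. The same is true for spin glasses with independent non-Gaussian couplings \cite{CLS,KM}. A first moment can exclude local maxima, but it cannot show that they exist. To our knowledge, the typical complexity of sums of ridge functions has so far been computed only by the replica method \cite{MBB}.

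Our approach comes from the study of metastability by Ben Arous and Jagannath \cite{BAJ}, which builds on work of Subag \cite{SubGibbs}. They showed that the deep critical points of the pure $p$-spin model are the centres of disjoint bands, that these bands lie in free energy wells, and that the free energy of their union is that of one band plus the complexity. There the complexity is known, and the decomposition yields a free energy. We read the decomposition in the opposite direction. We build a free energy that sees only the wells, so that its value gives their number. Unlike a count of critical points, this free energy is insensitive to any one component. It can therefore be compared with its Gaussian counterpart, and it carries a Gibbs measure to which a cavity argument applies.

\section{Main results and discussion}

It costs little to replace the fourth power by a general function. The resulting models are as follows.

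Let $\cS_N=\{\sigma\in\R^N:|\sigma|=\sqrt N\}$. Let $g_1,\dots,g_n$ be independent standard Gaussian vectors in $\R^N$, let $Z$ be a standard Gaussian variable, and set
\[
\alpha=\frac nN,\qquad t_i(\sigma)=\frac{g_i\cdot\sigma}{\sqrt N}.
\]
For a smooth function $\varphi:\R\to\R$, consider
\[
F_\varphi(\sigma)=\frac1{\sqrt\alpha}\sum_{i=1}^n\big(\varphi(t_i(\sigma))-\E\varphi(Z)\big),\qquad\sigma\in\cS_N.
\]
Let $(\gamma_p)$ be the coefficients of $\varphi$ in the orthonormal Hermite basis. Then
\[
\E F_\varphi(\sigma)F_\varphi(\tau)=N\xi_\varphi(\sigma\cdot\tau/N),\qquad\xi_\varphi(t)=\sum_{p\geq1}\gamma_p^2t^p .
\]
We call $\varphi$ \emph{admissible} if $\gamma_1=0$ and $\gamma_p\neq0$ for some $p\geq3$. Every even function that is not a polynomial of degree at most two is admissible. Let
\[
b_1=\xi_\varphi'(1)=\E\varphi'(Z)^2,\qquad b_2=\xi_\varphi''(1)=\E\varphi''(Z)^2,
\]
and define the \emph{complexity} of $\varphi$ by
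\begin{equation}\label{eq:Sigma}
\Sigma(\varphi)=\frac12\log\frac{b_2}{b_1}-\frac{b_2-b_1}{b_2+b_1}.
\end{equation}
For admissible $\varphi$ we have $b_2>b_1$. Since $\log x>2(x-1)/(x+1)$ for $x>1$, it follows that $\Sigma(\varphi)>0$.

Throughout, $n=n(N)$, and ``with high probability'' means with probability tending to $1$ as $N\to\infty$. Gradients and Hessians are Riemannian, except in the radial derivative $\sigma\cdot\nabla H(\sigma)/N$.

We first give a decomposition of the landscape into wells. We then turn to the spurious maxima of tensors and to metastability, and we finish with a discussion of what remains open.

\subsection{A decomposition into wells}
Let $\dist(\sigma,\tau)=\arccos(\sigma\cdot\tau/N)$. Define the caps and the bands
\[
C(\sigma,\rho)=\{\tau:\dist(\sigma,\tau)\leq\rho\},\qquad B(\sigma,\rho,\delta)=\{\tau:|\dist(\sigma,\tau)-\rho|\leq\delta\}.
\]

\begin{defn}
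Let $u>0$ and $0<\delta\leq\rho/4$. A point $\sigma$ is the centre of a \emph{$(\rho,\delta,u)$-well} of $F:\cS_N\to\R$ if
\[
F\leq F(\sigma)-uN\ \text{ on }B(\sigma,\rho,\delta)\qquad\text{and}\qquad F\geq F(\sigma)-uN/4\ \text{ on }C(\sigma,\delta).
\]
\end{defn}
In this case a continuous $F$ has a local maximum in the interior of $C(\sigma,\rho)$.

\begin{thm}\label{thm:wells}
Let $\varphi$ be admissible, and suppose that $\varphi$ and each of its derivatives are bounded. For every $\eta>0$ there are $\alpha_0,\rho,\delta,u>0$ such that the following holds if $n\geq\alpha_0N$. With high probability, $F_\varphi$ has at least $e^{N(\Sigma(\varphi)-\eta)}$ $(\rho,\delta,u)$-wells whose centres are at distance more than $3\rho$ from one another. In particular, it has at least that many local maxima.
\end{thm}

This result applies when $n/N$ is a fixed large constant. Applied to $-\varphi$, it shows that the empirical risks $\frac1n\sum_i\varphi(t_i)$ studied in \cite{MBB} typically have exponentially many local minima, for $\varphi$ as in the theorem.

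\subsection{The spurious maxima}
Theorem~\ref{thm:wells} does not apply to tensors, and the obstruction is real. Moving a fixed angle towards some $g_i$ raises \eqref{eq:f} by order $N^2$, which is much more than $\sqrt{nN}$ when $n\ll N^3$. So no point near the mean level is surrounded by a macroscopic barrier. We shall see that the local maxima survive nevertheless.

Let $\cM_N$ be the set of local maxima $\sigma$ of $F_\varphi$ that have a negative definite Hessian and satisfy
\[
\max_{i\leq n}|t_i(\sigma)|<2\sqrt{\log n}.
\]
For comparison, this maximum is about $\sqrt{2\log n}$ at a random point, and about $\sqrt N$ at a component.

\begin{thm}\label{thm:poly}
Let $\varphi$ be an admissible polynomial of degree $k$. Suppose that
\begin{equation}\label{eq:range}
\frac{n}{N(\log N)^{3k}}\to\infty\qquad\text{and}\qquad n\leq N^a\ \text{ for some fixed }a.
\end{equation}
Then
\[
\frac1N\log|\cM_N|\to\Sigma(\varphi)
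\]
in probability. Furthermore, there is a $C>0$ such that $|F_\varphi|\leq CN$ on $\cM_N$ with high probability. For every $\eta>0$ there is a $\kappa_0>0$ such that, with high probability, at least $e^{N(\Sigma(\varphi)-\eta)}$ points of $\cM_N$ satisfy $\nabla^2F_\varphi\preceq-\kappa_0I$.
\end{thm}

For $\varphi(t)=t^k$ with $k\geq4$ even, we have $b_2/b_1=(k-1)^2/(2k-3)$. Taking $k=4$ and rescaling to the unit sphere, we obtain the answer to the question of Ge and Ma.

\begin{cor}\label{cor:GM}
Let $f$ be as in \eqref{eq:f}, and suppose that \eqref{eq:range} holds with $k=4$, as it does when $N^{1+\eps}<n<N^{2-\eps}$. The number of nondegenerate local maxima $x$ of $f$ with $\max_i|\lang g_i,x\rangle|<2\sqrt{\log n}$ is
\[
\exp\Big(N\Big(\frac12\log\frac95-\frac27+o_{\prob}(1)\Big)\Big),\qquad\frac12\log\frac95-\frac27=0.00817\ldots
\]
With high probability, all of them have $|f(x)-3n|\leq C\sqrt{nN}$.
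\end{cor}

Each of these points is nearly orthogonal to every component, and each attracts an open set of initial conditions under gradient flow. They have $f(x)=(3+o(1))n$, so no positive $\zeta$ in \cite{GM} can be replaced by a negative one.

\subsection{Metastability}
For bounded $\varphi$ the wells have extensive depth, so they also trap noisy dynamics. Let $\mathcal L=\Delta+T^{-1}\langle\nabla F_\varphi,\nabla\,\cdot\,\rangle$ be the generator of Langevin dynamics at temperature $T$. It is reversible for $\pi_T(d\sigma)\propto e^{F_\varphi(\sigma)/T}d\sigma$.

\begin{thm}\label{thm:meta}
Let $\varphi$ be as in Theorem~\ref{thm:wells}. For every $\eta>0$ there are $\alpha_0,T_0,u>0$ such that the following holds if $n\geq\alpha_0N$. With high probability, for all $T\leq T_0$, the operator $-\mathcal L$ has at least $e^{N(\Sigma(\varphi)-\eta)}$ eigenvalues in $[0,e^{-uN/2T}]$.
\end{thm}

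In particular, the spectral gap is exponentially small.

\subsection{Discussion: components versus spurious maxima}
The constant \eqref{eq:Sigma} is the annealed complexity of local maxima of the Gaussian spin glass with mixture $\xi_\varphi$ \cite{ABA}. For fourth order tensors this mixture is $72t^2+24t^4$. The landscape of \eqref{eq:f} thus has two parts. Near the components it consists of $2n$ tall peaks. Among points uncorrelated with the components, it has the complexity of a spin glass.

Our input on the Gaussian model is the second moment computation of Belius and Schmidt \cite{BS}. The comparison with the Gaussian model is a form of Lindeberg's method, as used for spin glasses in \cite{CH,Cha}. The robustness of stable local optima under perturbations of the disorder is also central in \cite{HS}. The cavity step is a leave-one-out argument in the spirit of \cite{EK}, applied here to a Gibbs measure on exponentially many maxima. The upper bound in Theorem~\ref{thm:poly} is a Kac--Rice computation of the kind performed in \cite{GM,MBB}.

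Our methods leave several things open. First, Theorem~\ref{thm:poly} counts only maxima that are uncorrelated with the components. For $k=4$, a projection $|t_i|$ of order $\alpha^{1/4}$ changes the Hessian by order one, and maxima with such projections could be more numerous.

\begin{question}
Is the exponent in Corollary~\ref{cor:GM} also the exponent of the total number of local maxima? Are there exponentially many spurious maxima when $n/N$ is a large constant?
\end{question}

Second, odd powers are not admissible. Their first Hermite coefficient acts as an external field, which \cite{BS} does not allow. For the cube we still have $b_2/b_1=4/3>1$.

\begin{question}
Do random overcomplete tensors of odd order have exponentially many spurious maxima?
\end{question}

Finally, our results do not say how large the basins of these maxima are.

\begin{question}
In the range of \cite{GM}, does gradient flow from a uniform random point converge to a spurious maximum with high probability?
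\end{question}

\section{Stable maxima of the Gaussian model}\label{sec:gauss}

In this section we show that a Gaussian spin glass has many uniformly stable maxima, with a probability that is not exponentially small. This will suffice, because the free energy of the next section concentrates.

Let $H_p$ be independent pure $p$-spin Hamiltonians, that is, centred Gaussian fields on $\cS_N$ with covariance $N(\sigma\cdot\tau/N)^p$. Let $H=\sum_{p=2}^P\gamma_pH_p$, where $\gamma_p\neq0$ for some $p\geq3$, and let $\xi(t)=\sum_{p=2}^P\gamma_p^2t^p$. In this section $b_1=\xi'(1)$ and $b_2=\xi''(1)$. Let $\varrho_b$ be the semicircle law on $[-2\sqrt b,2\sqrt b]$. For $\mu\geq2\sqrt{b_2}$, let
\begin{equation}\label{eq:I}
I_\xi(\mu)=\frac12-\frac12\log b_1-\frac{\mu^2}{2(b_1+b_2)}+\Phi(\mu),\qquad\Phi(\mu)=\int\log|\mu-x|\,\varrho_{b_2}(dx).
\end{equation}
Since $\Phi(2\sqrt{b_2})=(1+\log b_2)/2$, the value $I_\xi(2\sqrt{b_2})$ is the right side of \eqref{eq:Sigma}. We recall the following result.

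\begin{thm}[{\cite[Theorem 1.1 and Lemma 2.1]{BS}}]\label{thm:BS}
Let $\mu>2\sqrt{b_2}$ satisfy $I_\xi(\mu)\geq0$. For $0<w<\mu-2\sqrt{b_2}$, let $X_w$ be the number of local maxima of $H$ whose radial derivative is within $w$ of $\mu$. Then
\[
\lim_{N\to\infty}\frac1N\log\E X_w=\sup_{|x-\mu|<w}I_\xi(x),\qquad\lim_{w\to0}\limsup_{N\to\infty}\frac1N\log\frac{\E X_w^2}{(\E X_w)^2}=0.
\]
\end{thm}

Let $\cT_N$ be the set of pairs $(\sigma,v)\in\cS_N^2$ with $\sigma\cdot v=0$. For such a pair, write $\sigma_\theta=\sigma\cos\theta+v\sin\theta$ for the corresponding geodesic.

\begin{lem}\label{lem:gauss}
Let $\mu$ be as in Theorem~\ref{thm:BS}, let $0<3\kappa\leq\mu-2\sqrt{b_2}$, and let $L\geq3\sum_p|\gamma_p|p^{7/2}$. For every $\eps>0$ and all large $N$, the following holds with probability at least $e^{-\eps N}$. The function $H$ is $LN$-Lipschitz with respect to $\dist$, and there are at least $e^{N(I_\xi(\mu)-\eps)}$ points $\sigma$ such that
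\begin{equation}\label{eq:quad}
H(\tau)\leq H(\sigma)-\frac\kappa4N\dist(\sigma,\tau)^2\qquad\text{whenever }\dist(\sigma,\tau)\leq\kappa/L .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\eps<1$. The Sudakov--Fernique inequality gives $\E\max H_p\leq\sqrt p\,N$. By Borell's inequality, $\max|H_p|\leq3\sqrt p\,N$ for all $p$ with probability at least $1-e^{-N}$. The map $\theta\mapsto H_p(\sigma_\theta)$ is a trigonometric polynomial of degree at most $p$. So on this event, Bernstein's inequality for such polynomials yields
\begin{equation}\label{eq:der}
\Big|\frac{d^j}{d\theta^j}H(\sigma_\theta)\Big|\leq LN\qquad\text{for }j=1,3\text{ and all }(\sigma,v)\in\cT_N.
\end{equation}

Let $w\leq\kappa$. Let $X_w'$ count those maxima in $X_w$ whose Hessian has an eigenvalue larger than $-\kappa$. Conditionally on a point being critical with radial derivative $x$, its Hessian is $Q-xI$, where $Q$ is a GOE matrix with limiting spectral law $\varrho_{b_2}$. We have $x-\kappa\geq2\sqrt{b_2}+\kappa$. By the large deviation principles for the GOE \cite[Section 6]{BDG},
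\[
\prob\big(\lambda_{\max}(Q)>x-\kappa\big)\leq e^{-2c_1N},\qquad\E\det(Q-xI)^2\leq e^{2N\Phi(x)+o(N)},
\]
uniformly over $|x-\mu|\leq\kappa$, where $c_1>0$ does not depend on $w$. We insert these bounds in the Kac--Rice formula and use the Cauchy--Schwarz inequality, as in the proof of \cite[Lemma 2.1]{BS}. This gives $\E X_w'\leq e^{-c_1N+o(N)}\E X_w$.

Thus $\E(X_w-X_w')\geq\E X_w/2$ for large $N$. By the Paley--Zygmund inequality and Theorem~\ref{thm:BS}, if $w$ is small then
\[
\prob\big(X_w-X_w'\geq\E X_w/4\big)\geq\frac{(\E X_w)^2}{16\,\E X_w^2}\geq e^{-\eps N/2}.
\]
Intersect this event with \eqref{eq:der}. At each of the maxima counted by $X_w-X'_w$, Taylor's theorem gives
\[
H(\sigma_\theta)\leq H(\sigma)-\frac{\kappa N}2\theta^2+\frac{LN}6|\theta|^3,
\]
and \eqref{eq:quad} follows.
\end{proof}

\section{A free energy for wells}\label{sec:FE}

This section proves Theorem~\ref{thm:wells} and prepares for Theorem~\ref{thm:poly}. We treat the two settings together.
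\begin{itemize}
\item[(B)] The function $\varphi$ is as in Theorem~\ref{thm:wells} and $\alpha\geq\alpha_0$. We set $\psi=\varphi$.
\item[(P)] The function $\varphi$ and the sequence $n$ are as in Theorem~\ref{thm:poly}. We set $M=2\sqrt{\log n}$ and $\psi(t)=\varphi(t)\chi(t/M)$. Here $\chi$ is a fixed smooth function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
\end{itemize}
In both cases we write $F=F_\psi$, $\Sigma=\Sigma(\varphi)$ and $K=1+\|\psi-\E\psi(Z)\|_\infty$. In case (P), the function $\psi$ and its first three derivatives are bounded by $C(1+|t|)^k$, uniformly in $N$. Moreover $K\leq CM^k$ and $\psi\to\varphi$ in Gaussian $L^2$, so that
\begin{equation}\label{eq:P}
K^3/\sqrt\alpha\to0,\qquad\sup_{|t|\leq1}|\xi_\psi(t)-\xi_\varphi(t)|\to0 .
\end{equation}

We need some regularity of $F$. Give $\cT_N$ the metric $d((\sigma,v),(\sigma',v'))^2=(|\sigma-\sigma'|^2+|v-v'|^2)/N$, and let
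\[
h(\sigma,v)=\frac{d^2}{d\theta^2}F(\sigma_\theta)\Big|_{\theta=0}=\nabla^2F(\sigma)[v,v].
\]
The following is a chaining estimate, which we prove in Appendix~\ref{app:chain}.

\begin{lem}\label{lem:mod}
There is a constant $C_0$, depending only on $\varphi$, such that with high probability
\begin{equation}\label{eq:modF}
|F(\sigma)-F(\tau)|\leq N\big(C_0\sqrt{\dist(\sigma,\tau)}+\eps_N\big)\qquad\text{for all }\sigma,\tau\in\cS_N.
\end{equation}
Here $\eps_N=C_0(\log\alpha)^2/\sqrt\alpha$ in case (B), and $\eps_N\to0$ in case (P). In case (P) we also have, with high probability,
\begin{equation}\label{eq:modh}
|h(z)-h(z')|\leq N\big(C_0\sqrt{d(z,z')}+\eps_N\big)\qquad\text{for all }z,z'\in\cT_N.
\end{equation}
\end{lem}

\subsection{The free energy}
Fix $0<\eta<\Sigma/10$. We choose constants in the following order. None of them depends on $N$ or $\alpha$.
\begin{enumerate}
\item Define $I_{\xi_\varphi}$ by \eqref{eq:I}. Choose $\mu>2\sqrt{b_2}$ with $I_{\xi_\varphi}(\mu)>\Sigma-\eta$, and let $\kappa=(\mu-2\sqrt{b_2})/3$.
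\item Let $L=3\sum_p|\gamma_p|p^{7/2}$. This is finite, since $\E\varphi^{(j)}(Z)^2<\infty$ for every $j$. Let $r=\min\{\kappa/(2L),1/2\}$.
\item Choose $\rho\leq r/4$ such that
\begin{equation}\label{eq:rho}
\log\sin(r+3\rho)-\log\sin(r-\rho)\leq\eta,\qquad C_0\sqrt{3\rho}\leq\kappa/128 .
\end{equation}
Let $u=\kappa\rho^2/64$.
\item Choose $\delta\leq\min\{\rho/4,u/L\}$ with $C_0\sqrt\delta\leq u/8$. Let $\cN\subseteq\cS_N$ be a deterministic $\delta$-net for $\dist$ with $|\cN|\leq e^{DN}$, where $D=D(\delta)$.
\item Choose $\beta$ such that $\beta u/2\geq D+1-\log\sin(r-\rho)$.
\end{enumerate}

Let $dx$ be the uniform probability measure on $\cS_N$, and let $m(\theta)$ be the measure of a cap of radius $\theta$. Recall that $\frac1N\log m(\theta)\to\log\sin\theta$ for $0<\theta\leq\pi/2$.

For any function $U:\cN\to\R$, define
\begin{align*}
V_U(\sigma)&=\beta U(\sigma)-\log\sum_{\tau\in\cN\cap B(\sigma,\rho,\delta)}e^{\beta U(\tau)}-2\beta uN,&
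S_U(x)&=\sum_{\sigma\in\cN\cap C(x,r)}e^{V_U(\sigma)},\\
\cZ(U)&=\int\frac{S_U(x)}{1+S_U(x)}\,dx,&\Psi(U)&=\log\cZ(U).
\end{align*}
The quantity $V_U(\sigma)$ compares the value at $\sigma$ with the free energy of the band around $\sigma$. It is large and positive in a deep well, and large and negative where there is no barrier. Thus $\cZ(U)$ is essentially the volume of the $r$-neighbourhood of the wells, and $\Psi(U)/N$ should be read as their complexity plus $\log\sin r$. The associated Gibbs measure is the probability measure on $\cN$ given by
\[
\nu_U(\sigma)=\frac1{\cZ(U)}\int_{C(\sigma,r)}\frac{e^{V_U(\sigma)}}{1+S_U(x)}\,dx .
\]

We record two stability properties. Write $\|D^j\Psi\|_1$ for the sum of the absolute values of all partial derivatives of $\Psi$ of order $j$.

\begin{lem}\label{lem:smooth}
There is a universal constant $C$ such that $\|D^j\Psi\|_1\leq C\beta^j$ for $j=1,2,3$. Furthermore, $\nu_U\leq e^{8\beta\|U-U'\|_\infty}\nu_{U'}$ for all $U$ and $U'$.
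\end{lem}

\begin{proof}
Suppose that $\|D^jf_y\|_1\leq A\beta^j$ for $j\leq3$ and all $y$, and let $g=\log\int e^{f_y}\lambda(dy)$ for a finite positive measure $\lambda$. The derivatives of $g$ of order $j\leq3$ are sums of boundedly many joint cumulants of derivatives of $f_y$, of total order $j$, under the probability measure proportional to $e^{f_y}\lambda(dy)$. The norm $\|\cdot\|_1$ is multiplicative on tensor products. Hence $\|D^jg\|_1\leq A'\beta^j$, where $A'$ depends only on $A$. Apply this in turn to $V_U$, to $\log S_U$ and $\log(1+S_U)$, and to $\Psi$.

For the second claim, each of $V_U$, $\log S_U$ and $\log(1+S_U)$ changes by at most $2\beta\|U-U'\|_\infty$. Thus $\Psi$ changes by at most twice this amount, and the claim follows from the definition of $\nu_U$.
\end{proof}

\subsection{Comparison with the Gaussian model}
Let $H=\sum_{p=2}^P\gamma_pH_p$, with mixture $\xi$ as in Section~\ref{sec:gauss}. In case (P) take $P=k$, so that $\xi=\xi_\varphi$. In case (B) take $P$ so large that $\xi$ is not quadratic and $I_\xi(\mu)>\Sigma-\eta$. Since $\xi''(1)\leq b_2$, Lemma~\ref{lem:gauss} applies with the constants $\mu,\kappa,L$ above, for every such $P$.

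\begin{lem}\label{lem:PsiH}
For all large $N$, we have $\E\Psi(H)\geq N(\Sigma-2\eta+\log\sin(r-\rho))$.
\end{lem}

\begin{proof}
Work on the event of Lemma~\ref{lem:gauss}. Let $\sigma_0$ be one of the points satisfying \eqref{eq:quad}, and let $\sigma\in\cN$ be within $\delta$ of it. Then $H(\sigma)\geq H(\sigma_0)-uN$. Every $\tau\in B(\sigma,\rho,\delta)$ has $\rho/2\leq\dist(\tau,\sigma_0)\leq\kappa/L$, so that
\[
H(\tau)\leq H(\sigma_0)-\kappa\rho^2N/16=H(\sigma_0)-4uN.
\]
It follows that $V_H(\sigma)\geq\beta uN-DN\geq0$, and hence that $S_H\geq1$ on $C(\sigma_0,r-\rho)$.

Two distinct points satisfying \eqref{eq:quad} are more than $\kappa/L\geq2r$ apart, since otherwise each would be higher than the other. So these caps are disjoint, and
\[
\prob\Big(\cZ(H)\geq\tfrac12e^{N(I_\xi(\mu)-\eps)}m(r-\rho)\Big)\geq e^{-\eps N}.
\]
By Lemma~\ref{lem:smooth}, $\Psi(H)$ is a $C\beta\sqrt{N\xi(1)}$-Lipschitz function of the standard Gaussian coefficients of $H$. By Gaussian concentration, a level that it exceeds with probability at least $e^{-\eps N}$ is at most $\E\Psi(H)+C\beta N\sqrt{2\eps\xi(1)}$. As $\eps$ is arbitrary, the result follows.
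\end{proof}

\begin{lem}\label{lem:compare}
There is a universal constant $C$ such that
\[
|\E\Psi(F)-\E\Psi(H)|\leq CN\Big(\beta^2\sup_{|t|\leq1}|\xi_\psi(t)-\xi(t)|+\frac{\beta^3K^3}{\sqrt\alpha}\Big),\qquad\operatorname{Var}\Psi(F)\leq C\beta^2K^2N.
\]
\end{lem}

\begin{proof}
Write $F=\sum_iF_i$, where $F_i=\alpha^{-1/2}(\psi(t_i)-\E\psi(Z))$. These functions are independent and centred, and $\|F_i\|_\infty\leq K/\sqrt\alpha$. By Lemma~\ref{lem:smooth}, resampling one of them changes $\Psi(F)$ by at most $C\beta K/\sqrt\alpha$. The variance bound then follows from the Efron--Stein inequality.

For the first bound, take $H$ independent of $F$ and let $U_s=\sqrt s\,F+\sqrt{1-s}\,H$. We view $\xi$ and $\xi_\psi$ as the matrices $\xi(\sigma\cdot\tau/N)$ and $\xi_\psi(\sigma\cdot\tau/N)$ indexed by $\cN$. Gaussian integration by parts gives
\[
\frac d{ds}\E\Psi(U_s)=\frac1{2\sqrt s}\sum_i\E\,D\Psi(U_s)[F_i]-\frac N2\E\langle D^2\Psi(U_s),\xi\rangle .
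\]
Expand around $U_s^{i}=U_s-\sqrt s\,F_i$, which is independent of $F_i$. The covariance of $F_i$ is $\xi_\psi/\alpha$, so by Lemma~\ref{lem:smooth},
\[
\E\,D\Psi(U_s)[F_i]=\frac{\sqrt s}\alpha\E\langle D^2\Psi(U^i_s),\xi_\psi\rangle+O\Big(\frac{s\beta^3K^3}{\alpha^{3/2}}\Big).
\]
Since $|\xi_\psi|\leq K^2$, replacing $U_s^i$ by $U_s$ on the right changes it by an error of the same order. Now sum over $i$, use that $n/\alpha=N$, and integrate over $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wells}}
Let $\mathcal W$ be the set of points of $\cN$ that are centres of $(\rho,\delta,u)$-wells of $F$.

\begin{prop}\label{prop:main}
In case (P), and in case (B) with $\alpha_0$ large enough, the following hold with high probability.
\begin{enumerate}
\item We have $\nu_F(\mathcal W)\geq1-e^{-N}$.
\item Every $\cA\subseteq\cN$ with $\nu_F(\cA)\geq1/2$ contains at least $e^{N(\Sigma-6\eta)}$ points that are at distance more than $3\rho$ from one another.
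\end{enumerate}
\end{prop}

\begin{proof}
We first arrange that the error in the means in Lemma~\ref{lem:compare} is at most $\eta N$, and that $\eps_N\leq u/8$ in Lemma~\ref{lem:mod}. In case (P) this holds for large $N$, by \eqref{eq:P}. In case (B) it holds if we increase $P$ and then take $\alpha_0$ large. By Lemmas~\ref{lem:PsiH} and~\ref{lem:compare} and Chebyshev's inequality, with high probability
\begin{equation}\label{eq:PsiF}
\Psi(F)\geq N\big(\Sigma-4\eta+\log\sin(r-\rho)\big).
\end{equation}
We work on this event and on that of \eqref{eq:modF}. In particular, $F$ varies by at most $uN/4$ between points at distance at most $\delta$.

Since $\nu_F(\sigma)\leq e^{V_F(\sigma)}/\cZ(F)$, the choice of $\beta$ gives
\[
\nu_F(V_F\leq-\beta uN/2)\leq\exp\big(N(D-\beta u/2-\log\sin(r-\rho))\big)\leq e^{-N}.
\]
If $V_F(\sigma)>-\beta uN/2$, then $F\leq F(\sigma)-3uN/2$ on $\cN\cap B(\sigma,\rho,\delta)$. Every point of $B(\sigma,\rho,\delta)$ is within $\delta$ of a point at distance exactly $\rho$ from $\sigma$. That point is in turn within $\delta$ of $\cN\cap B(\sigma,\rho,\delta)$. Hence $F\leq F(\sigma)-uN$ on the whole band. The second condition in the definition of a well holds as well, so $\sigma\in\mathcal W$. This proves the first claim.

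For the second, let $\cA'$ be a maximal subset of $\cA$ whose points are more than $3\rho$ apart. Then
\[
\frac{\cZ(F)}2\leq\cZ(F)\nu_F(\cA)=\int\frac{\sum_{\sigma\in\cA\cap C(x,r)}e^{V_F(\sigma)}}{1+S_F(x)}\,dx\leq\int_{\bigcup_{\sigma\in\cA}C(\sigma,r)}dx\leq|\cA'|\,m(r+3\rho).
\]
Combining this with \eqref{eq:PsiF} and \eqref{eq:rho} gives $|\cA'|\geq e^{N(\Sigma-5\eta)-o(N)}$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:wells}}}]
Apply Proposition~\ref{prop:main} in case (B) with $\cA=\mathcal W$, and rename $6\eta$ as $\eta$.
\end{proof}

\section{Existence of the spurious maxima}\label{sec:exist}

We now work in case (P). We have found many wells of the truncated function $F$, and it remains to show that the maxima inside them do not feel the truncation. We begin by observing that $F$ is strongly concave in each well.

\begin{lem}\label{lem:concave}
For large $N$, on the event \eqref{eq:modh}, the following holds for every $\sigma\in\mathcal W$. The function $F$ has a unique maximizer $\sigma^*$ on $C(\sigma,\rho)$, which is an interior point. Furthermore, $\nabla^2F(\sigma^*)\preceq-(\kappa/64)I$, and
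\begin{equation}\label{eq:growth}
F(\tau)\leq F(\sigma^*)-\frac\kappa{128}|\tau-\sigma^*|^2\qquad\text{for all }\tau\in C(\sigma,\rho).
\end{equation}
\end{lem}

\begin{proof}
Let $(\sigma',v')\in\cT_N$ with $\sigma'\in C(\sigma,\rho)$. A rotation by an angle of at most $\rho$ takes this pair to a pair $(\sigma,v)$. Let $z_\theta=(\sigma_\theta,\frac d{d\theta}\sigma_\theta)\in\cT_N$ be the geodesic through $(\sigma,v)$, together with its velocity. As $\sigma$ is the centre of a well,
\[
\int_{-\rho}^\rho(\rho-|\theta|)\,h(z_\theta)\,d\theta=F(\sigma_\rho)+F(\sigma_{-\rho})-2F(\sigma)\leq-2uN .
\]
So there is a $\theta$ with $|\theta|\leq\rho$ and $h(z_\theta)\leq-2uN/\rho^2=-\kappa N/32$. We have $d(z_\theta,(\sigma',v'))\leq3\rho$. By \eqref{eq:modh} and \eqref{eq:rho}, it follows that $h(\sigma',v')\leq-\kappa N/64$.

Thus $\nabla^2F\preceq-(\kappa/64)I$ on the geodesically convex set $C(\sigma,\rho)$. The maximum over this set is not attained on its boundary, since $\sigma\in\mathcal W$. The claims follow.
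\end{proof}

The next lemma is the cavity step. The point is that $\nu_F$ hardly changes when one component is removed, although it is spread over exponentially many wells.

\begin{lem}\label{lem:deloc}
Let $\cA=\{\sigma\in\mathcal W:\max_i|t_i(\sigma^*)|<M\}$. With high probability, $\nu_F(\cA)\geq1/2$.
\end{lem}

\begin{proof}
Let $F^i=F-F_i$ be the function with the $i$th component removed. For each $\sigma\in\cN$, let $\sigma^i$ be a maximizer of $F^i$ on $C(\sigma,\rho)$, chosen as a measurable function of $(g_j)_{j\neq i}$. Let
\[
\mathcal B_i=\{\sigma\in\cN:|t_i(\sigma^i)|>M-1\}.
\]
By Lemma~\ref{lem:smooth} and \eqref{eq:P}, we have $\nu_F\leq2\nu_{F^i}$ for all $i$ when $N$ is large. The measure $\nu_{F^i}$ and the points $\sigma^i$ are independent of $g_i$. Hence
\[
\E\,\nu_F\Big(\bigcup_i\mathcal B_i\Big)\leq2\sum_i\E\,\nu_{F^i}(\mathcal B_i)=2n\,\prob(|Z|>M-1)=n^{-1+o(1)}.
\]
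By Markov's inequality and Proposition~\ref{prop:main}, the set $\mathcal W\setminus\bigcup_i\mathcal B_i$ has $\nu_F$-measure at least $1/2$ with high probability.

It remains to show that this set is contained in $\cA$. With high probability, $\max_i|g_i|\leq2\sqrt N$ and Lemma~\ref{lem:concave} applies. Let $\sigma\in\mathcal W\setminus\bigcup_i\mathcal B_i$. Since $\|F_i\|_\infty\leq K/\sqrt\alpha$, we have $F(\sigma^i)\geq F(\sigma^*)-2K/\sqrt\alpha$. By \eqref{eq:growth},
\[
|t_i(\sigma^*)-t_i(\sigma^i)|\leq2|\sigma^*-\sigma^i|\leq2\Big(\frac{256K}{\kappa\sqrt\alpha}\Big)^{1/2}<1
\]
for large $N$. Thus $|t_i(\sigma^*)|<M$ for every $i$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:poly}}}]
On the open set $\{\max_i|t_i|<M\}$, the difference $F_\varphi-F$ equals the constant $n\alpha^{-1/2}(\E\psi(Z)-\E\varphi(Z))$. This constant is $o(1)$, by the choice of $M$. So for $\sigma\in\cA$, the point $\sigma^*$ belongs to $\cM_N$ and has $\nabla^2F_\varphi(\sigma^*)\preceq-(\kappa/64)I$. Centres that are more than $3\rho$ apart give distinct points. By Proposition~\ref{prop:main} and Lemma~\ref{lem:deloc}, with high probability there are at least $e^{N(\Sigma-6\eta)}$ such points. This proves the lower bound on $|\cM_N|$ and the last claim of the theorem.

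At a fixed point of $\cS_N$, the variable $F$ is centred and has variance $O(N)$. By \eqref{eq:modF}, we then have $\max|F|\leq CN$ with high probability, which gives the bound on the values. The upper bound on $|\cM_N|$ follows from Markov's inequality and Proposition~\ref{prop:upper} below.
\end{proof}

\section{The matching upper bound}\label{sec:upper}

We remain in case (P), and prove the following.

\begin{prop}\label{prop:upper}
We have $\limsup_N\frac1N\log\E|\cM_N|\leq\Sigma$.
\end{prop}

\begin{proof}
Let us begin with the law of the derivatives at a fixed point $\sigma$. Write $t=(t_i(\sigma))_{i\leq n}$. Let $G$ be the $n\times(N-1)$ matrix whose rows $G_i$ are the components of the $g_i$ orthogonal to $\sigma$. It is independent of $t$. Let
\[
\hat b_1=\frac1n\sum_i\psi'(t_i)^2,\qquad\hat b_2=\frac1n\sum_i\psi''(t_i)^2,\qquad\hat\mu=\frac1{\sqrt{nN}}\sum_i\big(t_i\psi'(t_i)-\psi''(t_i)\big),
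\]
and let $w\in\R^n$ be the unit vector in the direction of $(\psi'(t_i))_i$. Then
\[
\nabla F(\sigma)=\hat b_1^{1/2}\,G^Tw,\qquad\nabla^2F(\sigma)=W-\hat\mu I,\qquad W=\frac1{\sqrt{nN}}\sum_i\psi''(t_i)(G_iG_i^T-I).
\]
Let $A_0$ be the matrix $W-\hat\mu I$ with $G$ replaced by $(I-ww^T)G$. It differs from $W-\hat\mu I$ by a matrix of rank at most two.

\emph{Step 1: the Kac--Rice bound.} Almost surely $\hat b_1>0$ at every point with $\max_i|t_i|<M$. Indeed, $\varphi'$ has finitely many roots. Since $n>N$, the linear map $\sigma\mapsto t(\sigma)$ is almost surely injective, and its range almost surely avoids any given nonzero vector.

Let $\omega_\eps$ be the volume of the ball of radius $\eps$ in $\R^{N-1}$. By the inverse function theorem, each point of $\cM_N$ contributes $1+o(1)$, as $\eps\to0$, to the surface integral of
\[
\omega_\eps^{-1}\,\hat b_1^{-(N-1)/2}\,|\det\nabla^2F|\;\mathbf 1\{|\nabla F|\leq\eps\hat b_1^{1/2},\ \nabla^2F\preceq0,\ \max_i|t_i|\leq M\}.
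\]
Given $t$, the vector $G^Tw$ is a standard Gaussian independent of $(I-ww^T)G$. The area of $\cS_N$ is $(2\pi e)^{N/2}e^{o(N)}$. So Fatou's lemma and rotation invariance yield
\begin{equation}\label{eq:KR}
\E|\cM_N|\leq e^{N/2+o(N)}\,\E\Big[\hat b_1^{-(N-1)/2}\,|\det A_0|\;\mathbf 1\{A_0\preceq0,\ \max_i|t_i|\leq M\}\Big].
\end{equation}
The passage to the limit in the expectation is justified by the moment bounds in the next step.

\emph{Step 2: removing atypical events.} Fix a small $\eps>0$. Let $\mathcal E$ be the event that $|\hat b_1-b_1|\leq\eps$, that $\|G\|\leq3\sqrt n$, and that the empirical spectral law of $W$ is within $\eps$ of $\varrho_{b_2}$ in the $1$-Wasserstein distance. We claim that
\begin{equation}\label{eq:rare}
\frac{\log\prob(\mathcal E^c)}{N\log N}\to-\infty .
\end{equation}
By Hoeffding's inequality, a fixed deviation of $\hat b_1$ from $b_1$, or of $\hat b_2$ from $b_2$, has probability at most $\exp(-cn/M^{4k})$. We also have $\prob(\|G\|>3\sqrt n)\leq e^{-n/2}$. Now fix $t$ with $\hat b_2$ close to $b_2$. By Lemma~\ref{lem:sc}, the Wasserstein distance is at most $\eps/2$ with high probability. On the set $\{\|G\|\leq3\sqrt n\}$, the Hoffman--Wielandt inequality shows that this distance is a $CM^k/N$-Lipschitz function of $G$. Gaussian concentration, applied to a Lipschitz extension, bounds the probability that it exceeds $\eps$ on this set by $\exp(-cN^2/M^{2k})$. In view of \eqref{eq:range}, these bounds prove \eqref{eq:rare}.

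Next, the polynomial $\varphi'$ satisfies $\E|\varphi'(Z)|^{-s}\leq1+Cs$ for small $s>0$. By the inequality of arithmetic and geometric means,
\[
\E\big[\hat b_1^{-(N-1)}\mathbf 1\{\max_i|t_i|\leq M\}\big]\leq\big(\E|\varphi'(Z)|^{-2(N-1)/n}\big)^n\leq e^{CN}.
\]
Also $\|A_0\|\leq N^C(1+\|G\|^2)$, so that $\E|\det A_0|^4\leq e^{CN\log N}$. By H\"older's inequality and \eqref{eq:rare}, the event $\mathcal E^c$ contributes $o(1)$ to the right side of \eqref{eq:KR}.

\emph{Step 3: the main term.} Below, $o_\eps(1)$ denotes a quantity that tends to zero as $N\to\infty$ and then $\eps\to0$. Suppose that $\mathcal E$ holds and that $A_0\preceq0$. By interlacing, all but two of the eigenvalues $\lambda_j$ of $W$ are at most $\hat\mu$. Hence $\hat\mu\geq2\sqrt{b_2}-o_\eps(1)$. By interlacing of singular values, and since $x\mapsto\log(\sqrt\eps+|x|)$ is $\eps^{-1/2}$-Lipschitz,
\[
|\det A_0|\leq\frac{N^C}\eps\prod_j\big(\sqrt\eps+|\lambda_j-\hat\mu|\big)\leq\exp\Big(N\int\log\big(\sqrt\eps+|x-\hat\mu|\big)\varrho_{b_2}(dx)+No_\eps(1)\Big).
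\]
For $\hat\mu\geq2\sqrt{b_2}$, the derivative of this integral in $\hat\mu$ is at most $\Phi'(2\sqrt{b_2})=1/\sqrt{b_2}$. Let $\theta=2\sqrt{b_2}/(b_1+b_2)$, and note that $\theta\geq1/\sqrt{b_2}$ since $b_2>b_1$. It follows that
\[
|\det A_0|\leq\exp\Big(N\big[\Phi(2\sqrt{b_2})+\theta(\hat\mu-2\sqrt{b_2})+o_\eps(1)\big]\Big).
\]
The variable $N\hat\mu$ is $\alpha^{-1/2}$ times a sum of $n$ independent centred terms. Each term is bounded by $CM^k=o(\sqrt\alpha)$, and its variance tends to $\sum_pp^2\gamma_p^2=b_1+b_2$. Therefore
\[
\E e^{\theta N\hat\mu}=e^{N\theta^2(b_1+b_2)/2+o(N)}.
\]
Inserting these bounds in \eqref{eq:KR} and letting $\eps\to0$, we obtain
\[
\limsup_N\frac1N\log\E|\cM_N|\leq\frac12-\frac12\log b_1+\Phi(2\sqrt{b_2})-\frac{2b_2}{b_1+b_2}=\Sigma.\qedhere
\]
\end{proof}

\section{Metastability at low temperature}

The last of our results follows from Theorem~\ref{thm:wells} by the usual bottleneck argument, as in \cite{BAJ}.

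\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:meta}}}]
Let $\sigma$ be the centre of one of the wells of Theorem~\ref{thm:wells}. Let $f_\sigma$ equal $1$ on $C(\sigma,\rho-\delta)$, vanish outside $C(\sigma,\rho+\delta)$, and be linear in $\dist(\sigma,\cdot)$ in between. Then $|\nabla f_\sigma|\leq1$ for large $N$, and the gradient is supported on $B(\sigma,\rho,\delta)$. By the definition of a well,
\[
\frac{\int|\nabla f_\sigma|^2d\pi_T}{\int f_\sigma^2\,d\pi_T}\leq\frac{\pi_T(B(\sigma,\rho,\delta))}{\pi_T(C(\sigma,\delta))}\leq\frac{e^{-3uN/4T}}{m(\delta)}.
\]
This is at most $e^{-uN/2T}$ for all $T\leq T_0$, provided that $T_0$ is small enough. The functions $f_\sigma$ have disjoint supports, so the same bound holds on their linear span. The result follows from the min-max principle.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:mod}}\label{app:chain}

Both $F$ and $h$ can be written as $X(z)=\alpha^{-1/2}\sum_iY_i(z)$ for $z=(\sigma,v)\in\cT_N$. Here $Y_i(z)=y(t_i(\sigma),t_i(v))$, with
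\[
y(t,s)=\psi(t)-\E\psi(Z)\qquad\text{or}\qquad y(t,s)=\psi''(t)s^2-t\psi'(t),
\]
respectively. In both cases $Y_i(z)$ is centred. We use three bounds.

First, $|\nabla y|$ is bounded by a polynomial that does not depend on $N$. Integrating along the line segment from $z$ to $z'$ and using H\"older's inequality gives $\|Y_i(z)-Y_i(z')\|_4\leq C\,d(z,z')$.

Second, $\|Y_i(z)\|_q\leq K'q$ for all $q\geq1$. Here $K'=C$ in case (B), and $K'=CM^k$ in case (P).

Third, with high probability $X$ is $\Lambda N$-Lipschitz, for some $\Lambda\geq\alpha$. In case (B), the matrix with rows $g_i$ has norm at most $3\sqrt n$ with high probability. The Cauchy--Schwarz inequality then shows that $F$ is $3\|\varphi'\|_\infty\sqrt\alpha\,N$-Lipschitz, so we may take $\Lambda=C\alpha$. In case (P), the bound $\max_i|g_i|\leq2\sqrt N$ allows us to take $\Lambda=N^{C'}$, where $C'$ depends on $k$ and $a$.

Let $\Delta=Y_i(z)-Y_i(z')$. By the first two bounds, for every integer $q\geq3$,
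\[
\E|\Delta|^q\leq\|\Delta\|_4^2\,\|\Delta\|_{2(q-2)}^{q-2}\leq C\,q!\,d(z,z')^2(CK')^{q-2}.
\]
Bernstein's inequality \cite[Theorem 2.10]{BLM} then shows that for $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:bern}
|X(z)-X(z')|\leq C\Big(d(z,z')\sqrt{Nx}+\frac{K'x}{\sqrt\alpha}\Big).
\end{equation}

Let $J=\lceil2\log_2\Lambda\rceil$. For $0\leq j\leq J+1$, let $\cT^j$ be a $2^{-j}$-net of $\cT_N$ of cardinality at most $e^{C(j+1)N}$. Apply \eqref{eq:bern} with $x$ a large multiple of $(j+1)N$, and take a union bound. With high probability, for all $j\leq J$ and all $z,z'\in\cT^j\cup\cT^{j+1}$ with $d(z,z')\leq8\cdot2^{-j}$,
\[
|X(z)-X(z')|\leq CN\Big(2^{-j}\sqrt{j+1}+\frac{K'(j+1)}{\sqrt\alpha}\Big).
\]
Now let $z,z'\in\cT_N$ be arbitrary. If $d(z,z')\leq2^{-J}$, we use the Lipschitz bound. Otherwise, let $j\geq0$ be the smallest integer with $d(z,z')>2^{-j-1}$. Join $z$ to $z'$ through their nearest points in $\cT^J,\dots,\cT^j$, and use the Lipschitz bound for the first and last steps. Summing along this chain gives
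\[
|X(z)-X(z')|\leq CN\Big(\sqrt{d(z,z')}+\frac{K'J^2}{\sqrt\alpha}+\frac1\Lambda\Big).
\]
In case (B), the last two terms are $O((\log\alpha)^2/\sqrt\alpha)$. In case (P), they tend to zero by \eqref{eq:range}. This proves \eqref{eq:modh}. It also proves \eqref{eq:modF}, since for any $\sigma,\tau$ we may choose a common $v$ orthogonal to both.\qed

\section{The semicircle law for the Hessian}

The following is a weighted form of a theorem of Bai and Yin \cite{BY}. We include a short proof.

\begin{lem}\label{lem:sc}
In case (P), let $w_1,\dots,w_n$ be deterministic weights with $|w_i|\leq CM^k$ and $\frac1n\sum_iw_i^2\to b>0$. Let $G_i$ be independent standard Gaussian vectors in $\R^{N-1}$. Then the empirical spectral law of $W=(nN)^{-1/2}\sum_iw_i(G_iG_i^T-I)$ converges in probability to $\varrho_b$, in the $1$-Wasserstein distance.
\end{lem}

\begin{proof}
Let $c_i=w_i/\sqrt{nN}$, so that $N\sum_ic_i^2\to b$ and $N\max_i|c_i|\to0$. Fix $z$ with $\operatorname{Im}z>0$, and let $R=(W-z)^{-1}$ and $s=\tr R/N$. Gaussian integration by parts gives
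\[
N-1+z\,\E\tr R=\E\tr(RW)=-\sum_ic_i^2\,\E\big[\tr R\cdot G_i^TRG_i+G_i^TR^2G_i\big].
\]
Removing the $i$th term from $W$ changes $R$ by at most $|c_i|(|G_i|^2+1)/(\operatorname{Im}z)^2$ in operator norm, and this tends to zero in every $L^q$. The resulting resolvent is independent of $G_i$. Hence $G_i^TRG_i=\tr R+o(N)$ in $L^2$, uniformly in $i$. Also $\E|G_i^TR^2G_i|=O(N)$, and the Gaussian Poincar\'e inequality gives $\operatorname{Var}s=O(M^{2k}/N^2)$. It follows that
\[
b(\E s)^2+z\,\E s+1\to0 .
\]
As $\operatorname{Im}\E s\geq0$, we conclude that $s$ converges in probability to the Stieltjes transform of $\varrho_b$ at $z$. This gives weak convergence in probability. Since $\E\tr W^2=O(N)$, the convergence also holds in the $1$-Wasserstein distance.
\end{proof}

\end{document}
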